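\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stability in Tingley's problem for von Neumann algebras]{On the stability of isometries between the unit spheres of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove that every almost isometric and almost surjective mapping between the unit spheres of two von Neumann algebras is uniformly close to a surjective real linear isometry, with a tolerance which does not depend on the algebras. For arbitrary C$^*$-algebras, we show that any such mapping comes from a pair of algebras which are close in the sense of Kadison and Kastler.
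\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S(X)$ and $\mathcal{B}_X$ denote the unit sphere and the closed unit ball of a Banach space $X$. The question known as \emph{Tingley's problem}, which goes back to \cite{Ting}, is whether each surjective isometry $f:S(X)\to S(Y)$ is the restriction of a real linear isometry of $X$ onto $Y$. For operator algebras, and then in general, affirmative answers were obtained in the following order:
\begin{enumerate}[$\checkmark$]
\item $X$ and $Y$ are von Neumann algebras (F.J. Fern\'andez-Polo and A.M. Peralta \cite[Theorem 3.3]{FP});
\item $X$ and $Y$ are preduals of von Neumann algebras (M. Mori \cite{Mori});
\item $X$ is a unital C$^*$-algebra and $Y$ is arbitrary (M. Mori and N. Ozawa \cite{MO});
\item $X$ and $Y$ are arbitrary Banach spaces (a recent preprint of OpenAI \cite{OAIT}).
\end{enumerate}

All these theorems require distances to be preserved exactly. Given $\varepsilon\geq 0$, we shall say that $f:S(X)\to S(Y)$ is an \emph{$\varepsilon$-isometry} if
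$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\leq\varepsilon\qquad (x,y\in S(X)),$$
and each point of $S(Y)$ lies within $\varepsilon$ of some point of $f(S(X))$. No continuity or injectivity is assumed. Such a mapping exists as soon as the Gromov--Hausdorff distance between the spheres is smaller than $\varepsilon/2$. Must $f$ be close to a linear isometry when $\varepsilon$ is small? For surjective mappings between whole spaces this is the Hyers--Ulam problem, whose answer is always affirmative (see \cite{OS}). For spheres the answer is negative already when $X=Y=\ell^2$, and also for some separable nuclear C$^*$-algebras (Remarks \ref{r Hilbert} and \ref{r Johnson}). The general solution to Tingley's problem therefore does not decide the question for any particular class of spaces.\smallskip

In this paper we answer it for von Neumann algebras. We prove that for each $\delta>0$ there exists $\varepsilon>0$, depending on $\delta$ alone, with the following property: if $f:S(M)\to S(B)$ is an $\varepsilon$-isometry, where $M$ is a von Neumann algebra and $B$ is a C$^*$-algebra, then $B$ is a von Neumann algebra and there is a surjective real linear isometry $T:M\to B$ with $\|f(x)-T(x)\|\leq\delta$ for all $x\in S(M)$ (see Theorem \ref{t main}). The theorem of Fern\'andez-Polo and Peralta is the limiting case $\varepsilon=0$. We also describe the $\varepsilon$-isometries between the spheres of two arbitrary C$^*$-algebras. Up to a linear isometry, they just move points slightly from one algebra to a nearby algebra on the same Hilbert space (see Theorem \ref{t spatial}). Consequently, von Neumann algebras and separable nuclear C$^*$-algebras are determined, up to Jordan $^*$-isomorphism, by their spheres known to within an absolute error (Corollary \ref{c gap}).\smallskip

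Two earlier lines of work are close to these results. The first one starts with the Amir--Cambern theorem on almost isometric $C(K)$ spaces, which has nonlinear versions due to K. Jarosz \cite{Jar} and to Y. Dutrieux and N.J. Kalton \cite{DK}. In the non-commutative setting, \'E. Ricard and J. Roydor \cite{RR} proved that von Neumann algebras and separable nuclear C$^*$-algebras are stable for the completely bounded Banach--Mazur distance, and they compared that distance with the Kadison--Kastler distance. Roydor \cite{Roy} treated the ordinary Banach--Mazur distance for von Neumann algebras under cohomological hypotheses. In both papers a linear mapping is given from the outset. The second line is the Ulam stability of nonlinear approximate $^*$-homomorphisms, studied by V. Alekseev, I. Farah and A. Thom in \cite{AFT}. According to the preprint \cite{Ulam}, a C$^*$-algebra is Ulam stable with respect to von Neumann algebra targets precisely when it is nuclear. For nuclear algebras this overlaps with the algebraic part of our argument.\smallskip

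The main difficulty is visible from this last result. An ultraproduct argument, combined with the exact extension theorem, shows that an $\varepsilon$-isometry is approximately additive and approximately multiplicative in a suitable sense (Proposition \ref{p ultra}). But von Neumann algebras are rarely nuclear, so these identities cannot be corrected by any general principle. We use surjectivity instead. It allows us to transport pure states from one algebra to the other (Proposition \ref{p pure}), and then, by averaging over finite dimensional unitary groups, to transport whole irreducible representations (Theorem \ref{t irreducible}). No approximation property of the algebras is needed. We then pass from irreducible to normal representations, and conclude with the strong Kadison--Kastler theorem recently obtained by OpenAI \cite{OAIK}.\smallskip

Two of our tools are preprints, so we indicate where they enter. The result of \cite{OAIT} is needed only when the domain is a non-unital C$^*$-algebra, and in particular it is not needed for Theorem \ref{t main}. The result of \cite{OAIK} is used once, in the last step of the proof of Theorem \ref{t main}, and for injective $M$ it can be replaced by a theorem of E. Christensen \cite{Chr}. Some input of this kind is unavoidable, because Theorem \ref{t main} implies that close von Neumann algebras are Jordan $^*$-isomorphic. Our proof gives no explicit formula for $\varepsilon$ in terms of $\delta$.

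\section{Rigidity properties derived from pure states}

All C$^*$-algebras are complex and non-zero. The symbol $O(t)$ stands for a scalar, vector or operator of norm at most $Ct$, where $C$ is an absolute constant. Given an $\varepsilon$-isometry $f:S(A)\to S(B)$, we write $F$ for its homogeneous extension, defined by $F(0)=0$ and $F(x)=\|x\| f(x/\|x\|)$. Thus $\|F(x)\|=\|x\|$, $F(tx)=tF(x)$ for $t\geq0$, and each point of $\mathcal{B}_B$ lies within $\varepsilon$ of a point of $F(\mathcal{B}_A)$. We start from the exact extension theorem.

\begin{theorem}\label{t exact}{\rm(\cite{MO} for unital $A$, \cite[Theorem 1.1]{OAIT} in general)} The homogeneous extension of a surjective isometry $S(A)\to S(B)$ between the unit spheres of two C$^*$-algebras is a surjective real linear isometry. $\hfill\Box$
\end{theorem}

Kadison's transitivity theorem will be used in the following form. If $\pi:A\to B(K)$ is an irreducible representation, $E\subseteq K$ is a finite dimensional subspace and $t\in B(E)$, then there exists $a\in A$ such that $\|a\|=\|t\|$, $E$ reduces $\pi(a)$, and $\pi(a)|_E=t$. Indeed, the elements $a$ for which $E$ reduces $\pi(a)$ form a C$^*$-subalgebra. It is mapped onto $B(E)$ by the self-adjoint case of \cite[Theorem 5.2.2]{Mur}, and elements of a quotient C$^*$-algebra have lifts of the same norm. In particular, for unit vectors $k,l\in K$ there is $a\in S(A)$ with $\pi(a)k=l$, and then also $\pi(a)^*l=k$.\smallskip

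Each Hilbert space $H$ will be equipped with a conjugation $j$, whose choice is immaterial. The mappings
$$t\mapsto t,\qquad t\mapsto jt^*j,\qquad t\mapsto jtj,\qquad t\mapsto t^*$$
will be called the \emph{standard involutions} of $B(H)$. They are real linear isometries which preserve adjoints. Each one is complex linear or conjugate linear, and multiplicative or anti-multiplicative, and the four combinations occur.\smallskip

We recall the structure of linear isometries. A surjective real linear isometry between von Neumann algebras has the form
\begin{equation}\label{e form}
x\mapsto u\big(pJ(x)+(1-p)J(x)^*\big),
\end{equation}
where $u$ is a unitary, $p$ is a central projection and $J$ is a Jordan $^*$-isomorphism (see \cite{Dang} or \cite[Theorem 3.3]{FP}). A Jordan $^*$-isomorphism from a von Neumann algebra onto a C$^*$-algebra is the direct sum of a $^*$-isomorphism and a $^*$-anti-isomorphism \cite[Theorem 10]{Kad}.

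\begin{lemma}\label{l types} Let $T:A\to B$ be a surjective real linear isometry between C$^*$-algebras, and let $\sigma:B\to B(H)$ be an irreducible representation. Then there is a standard involution $\kappa$ such that $\theta=\kappa\sigma T$ is complex linear and satisfies $\theta(xy^*z)=\theta(x)\theta(y)^*\theta(z)$ for all $x,y,z\in A$.
\end{lemma}

\begin{proof} We apply the two facts just recalled to $T^{**}:A^{**}\to B^{**}$. The normal extension of $\sigma$ sends every central projection to $0$ or $1$. Hence $\sigma T(x)=\sigma(u)\rho(x)$, where $\rho$ preserves adjoints, is complex linear or conjugate linear, and is multiplicative or anti-multiplicative. Let $\kappa$ be the standard involution with the same two properties as $\rho$. Then $\kappa\rho$ is a representation of $A$, and $\theta$ is the product of $\kappa\rho$ and a fixed unitary, on the left or on the right.
\end{proof}

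The next proposition follows by passing to ultraproducts (see \cite{Hein}), a device employed for a similar purpose in \cite[Proposition 2.6]{FP}.

\begin{proposition}\label{p ultra} For each $\eta>0$ there exists $\varepsilon>0$ such that the following statements hold for every $\varepsilon$-isometry $f:S(A)\to S(B)$ between the unit spheres of two C$^*$-algebras:
\begin{enumerate}[$(a)$]
\item $\|F(x+y)-F(x)-F(y)\|\leq\eta(\|x\|+\|y\|)$ for all $x,y\in A$;
\item For each irreducible representation $\sigma:B\to B(H)$ there is a standard involution $\kappa$ such that $\theta=\kappa\sigma F$ satisfies
$$\|\theta(ix)-i\theta(x)\|\leq\eta,\qquad \|\theta(xy^*z)-\theta(x)\theta(y)^*\theta(z)\|\leq\eta\qquad(x,y,z\in\mathcal{B}_A).$$
\end{enumerate}
\end{proposition}

\begin{proof} Otherwise there are $\frac1n$-isometries $f_n:S(A_n)\to S(B_n)$ such that either $(a)$ fails for every $n$, or $(b)$ fails for every $n$. Let $\mathcal{U}$ be a free ultrafilter on $\mathbb{N}$, and set $\mathbf{A}=(A_n)_{\mathcal U}$, $\mathbf{B}=(B_n)_{\mathcal U}$. Norm-one elements of these C$^*$-algebras have representatives with norm-one entries. Hence $[x_n]\mapsto[f_n(x_n)]$ is a well defined surjective isometry from $S(\mathbf A)$ onto $S(\mathbf B)$. Its homogeneous extension is $T[x_n]=[F_n(x_n)]$, and $T$ is a surjective real linear isometry by Theorem \ref{t exact}.\smallskip

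If $(a)$ fails for every $n$, homogeneity provides witnesses with $\|x_n\|+\|y_n\|=1$. They contradict the additivity of $T$.\smallskip

Suppose that $(b)$ fails for $\sigma_n:B_n\to B(H_n)$. We equip $\mathbf H=(H_n)_{\mathcal U}$ with the ultraproduct of the conjugations. A bounded sequence of operators $t_n\in B(H_n)$ induces an operator $[t_n]$ on $\mathbf H$ of norm $\lim_{\mathcal U}\|t_n\|$. The representation $\sigma[b_n]=[\sigma_n(b_n)]$ of $\mathbf B$ is irreducible. Indeed, by transitivity in each coordinate, any unit vector in $\mathbf H$ is sent to any other by the image of a norm-one element. Let $\kappa$ be given by Lemma \ref{l types} for $T$ and $\sigma$, and let $\kappa_n$ be the standard involution of $B(H_n)$ defined by the same formula. Then $\kappa\sigma T[x_n]=[\kappa_n\sigma_nF_n(x_n)]$. For each $n$ we can choose $x_n,y_n,z_n\in\mathcal{B}_{A_n}$ violating one of the two inequalities in $(b)$ for $\kappa_n\sigma_nF_n$. The elements $[x_n],[y_n],[z_n]$ then violate one of the two identities in Lemma \ref{l types}.
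\end{proof}

In the exact problem, one matches the maximal faces of the two balls, and hence the extreme points of the dual balls (compare \cite{FP,MO}). The following proposition is an approximate substitute for that correspondence. It relies on the excision theorem of C.A. Akemann, J. Anderson and G.K. Pedersen \cite[Proposition 2.2]{AAP}: for each pure state $\omega$ of a C$^*$-algebra $B$ there is a net $(b_\lambda)$ of positive norm-one elements such that
\begin{equation}\label{e excision}
\omega(b_\lambda)=1\quad\hbox{and}\quad \lim_\lambda\|b_\lambda yb_\lambda-\omega(y)b_\lambda^2\|=0\qquad(y\in B).
\end{equation}

\begin{proposition}\label{p pure} Let $0<\eta\leq 25^{-4}$, and let $f:S(A)\to S(B)$ be an $\eta$-isometry satisfying Proposition \ref{p ultra}$(a)$. Then, for each pure state $\omega$ of $B$, there exist an irreducible representation $\pi:A\to B(K)$ and unit vectors $\zeta,\zeta'\in K$ such that
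$$|\re\omega(F(x))-\re\langle\pi(x)\zeta,\zeta'\rangle|\leq22\,\eta^{1/4}\qquad(x\in\mathcal{B}_A).$$
\end{proposition}

\begin{proof} Let $(b_\lambda)$ be as in \eqref{e excision}. We first show that
\begin{equation}\label{e smooth}
\limsup_\lambda\|b_\lambda+ty\|\leq1+t\re\omega(y)+5t^2\qquad(y\in\mathcal{B}_B,\ 0<t\leq\tfrac18).
\end{equation}
Let $e_\lambda\in B^{**}$ be the spectral projection of $b_\lambda$ for $[\frac12,1]$. The inverse of $b_\lambda e_\lambda$ in $e_\lambda B^{**}e_\lambda$ has norm at most $2$, so \eqref{e excision} gives $\|e_\lambda ye_\lambda-\omega(y)e_\lambda\|\to0$. We write $b_\lambda+ty$ as a $2\times2$ matrix with respect to $e_\lambda$ and $1-e_\lambda$. The upper limit of the norms of the first diagonal entries is at most
$$\alpha:=\max_{1/2\leq s\leq1}|s+t\omega(y)|=|1+t\omega(y)|\in\big[\tfrac78,\ 1+t\re\omega(y)+\tfrac{t^2}2\big].$$
The second diagonal entry has norm at most $\frac12+t\leq\frac58$, and the other two entries have norm at most $t$. The scalar matrix $\left(\begin{smallmatrix}\alpha&t\\ t&5/8\end{smallmatrix}\right)$ has norm at most $\alpha+t^2/(\alpha-\frac58)\leq\alpha+4t^2$, and \eqref{e smooth} follows.\smallskip

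Put $\ell(x)=\re\omega(F(x))$. Approximate additivity gives $|\ell(x)+\ell(-x)|\leq2\eta$ on $\mathcal{B}_A$. We choose $a_\lambda\in S(A)$ with $\|F(a_\lambda)-b_\lambda\|\leq\eta$. For $x\in\mathcal{B}_A$ and $0<t\leq\frac18$ we have $\|a_\lambda+tx\|=\|F(a_\lambda+tx)\|\leq\|b_\lambda+tF(x)\|+3\eta$, and therefore
\begin{equation}\label{e smooth A}
\limsup_\lambda\|a_\lambda+tx\|\leq1+t\ell(x)+5t^2+3\eta.
\end{equation}
Take $\varphi_\lambda\in S(A^*)$ with $\varphi_\lambda(a_\lambda)=1$. After passing to a subnet, $\varphi_\lambda\to\varphi\in\mathcal{B}_{A^*}$ and $a_\lambda\to a\in\mathcal{B}_{A^{**}}$ in the respective weak$^*$ topologies. Since $1+t\re\varphi_\lambda(x)\leq\|a_\lambda+tx\|$, inequality \eqref{e smooth A} with $t=\eta^{1/2}$ yields $\re\varphi(x)\leq\ell(x)+8\eta^{1/2}$. Applying this to $\pm x$ we get $|\re\varphi-\ell|\leq10\eta^{1/2}$ on $\mathcal{B}_A$. As $\ell(a_\lambda)\geq1-\eta$, it follows that
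$$\|a\|\geq\re\varphi(a)=\lim_\lambda\re\varphi(a_\lambda)\geq1-11\eta^{1/2}.$$

Consider the slice $\mathcal S=\{\psi\in\mathcal{B}_{A^*}:\re\psi(a)\geq1-12\eta^{1/2}\}$. By weak$^*$ lower semicontinuity of the norm, the right hand side of \eqref{e smooth A} also bounds $\|a+tx\|$. Hence each $\psi\in\mathcal S$ satisfies $t\re\psi(x)\leq t\ell(x)+5t^2+15\eta^{1/2}$. Taking $t=\eta^{1/4}$ and using $\pm x$ again, we obtain
\begin{equation}\label{e slice}
|\re\psi(x)-\ell(x)|\leq22\,\eta^{1/4}\qquad(\psi\in\mathcal S,\ x\in\mathcal{B}_A).
\end{equation}
In particular, the diameter of $\mathcal S$ is at most $44\eta^{1/4}<2$.\smallskip

Let $a=v|a|$ be the polar decomposition in $A^{**}$, and let $e$ be the spectral projection of $|a|$ for $[1-12\eta^{1/2},1]$. Then $0\neq e\leq v^*v$. For every normal state $\nu$ of $A^{**}$ with $\nu(e)=1$, the functional $\psi_\nu=\nu(v^*\,\cdot\,)$ belongs to $\mathcal S$. Suppose that $e=e_1+e_2$ for two non-zero projections, and choose normal states with $\nu_1(e_1)=\nu_2(e_2)=1$. Then $\psi_{\nu_1}-\psi_{\nu_2}$ takes the value $2$ at the contraction $v(e_1-e_2)$, which is impossible. Thus $e$ is minimal, and the normal state $\nu$ supported by $e$ is a pure state of $A$. Let $(\pi,K,\zeta)$ be its GNS triple, with $\pi$ extended normally to $A^{**}$. The vector $\zeta'=\pi(v)\zeta$ has norm one, and $\psi_\nu=\langle\pi(\cdot)\zeta,\zeta'\rangle$. Now \eqref{e slice} completes the proof.
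\end{proof}

An approximately additive mapping between Hilbert spaces may be far from all linear mappings. We show next that this cannot happen in the presence of enough symmetry. The proof combines two known ideas. A linearity test based on Hermite expansions, of the kind used by S. Khot and D. Moshkovitz \cite{KM}, gives an approximation in the mean. An average over a compact group, in the spirit of D. Kazhdan \cite{Kaz}, makes it uniform.

\begin{proposition}\label{p linear} Let $K,H$ be complex Hilbert spaces, let $\beta>0$, and let $v,v':K\to H$ be positively homogeneous mappings with $\|v(k)\|,\|v'(k)\|\leq\|k\|$. Assume that:
\begin{enumerate}[$(a)$]
\item $\|v(k+l)-v(k)-v(l)\|\leq\beta(\|k\|+\|l\|)$ for all $k,l\in K$;
\item $\|v'(ik)-iv'(k)\|\leq\beta\|k\|$ for all $k\in K$;
\item For each finite dimensional subspace $E\subseteq K$ and each unitary $u$ on $E$, there is a contraction $t_u\in B(H)$ with $\|t_uv(uk)-v'(k)\|\leq\beta\|k\|$ for all $k\in E$.
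\end{enumerate}
Then there is a complex linear operator $W:K\to H$ with $\|Wk-v'(k)\|\leq82\beta\|k\|$ for all $k\in K$.
\end{proposition}

\begin{proof} Fix a finite dimensional subspace $E\neq\{0\}$, with unitary group $\mathcal{U}(E)$. We first arrange measurability. By $(a)$, $\|v(k)-v(l)\|\leq\|k-l\|+3\beta$ for unit vectors $k,l$. Partition $S(E)$ into finitely many Borel sets of diameter at most $\beta$, replace $v$ on each set by one of its values there, and extend homogeneously. This gives a Borel mapping $\tilde v:E\to H$, with values in a finite dimensional subspace, such that $\|\tilde v(k)-v(k)\|\leq4\beta\|k\|$. It satisfies $(a)$ with $9\beta$ in place of $\beta$. In the same way we make $u\mapsto t_u$ constant on the members of a finite Borel partition of $\mathcal{U}(E)$ into sets of diameter at most $\beta$. Then
\begin{equation}\label{e frozen}
\|t_u\tilde v(uk)-v'(k)\|\leq9\beta\qquad(u\in\mathcal{U}(E),\ k\in S(E)).
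\end{equation}

Regard $E$ as a real Euclidean space of dimension $d$, and let $g,g'$ be independent standard Gaussian vectors in $E$. Let $\tilde v=\sum_{m\geq0}v_m$ be the orthogonal Hermite expansion in the Gaussian $L^2$ space of $H$-valued functions, where $v_m$ is the component of degree $m$. Thus $v_0=\mathbb{E}\,\tilde v(g)$ is constant and $v_1:E\to H$ is real linear. Mehler's formula (see \cite[Chapter 4]{Jan}) says that
$$\mathbb{E}\Big[\tilde v\Big(\frac{g+g'}{\sqrt2}\Big)\,\Big|\,g\Big]=\sum_{m\geq0}2^{-m/2}v_m(g).$$
The random vector $D=\tilde v(g+g')-\tilde v(g)-\tilde v(g')$ has $L^2$ norm at most $18\beta\sqrt d$, and by homogeneity
$$\mathbb{E}[D\,|\,g]=(\sqrt2-2)v_0+\sum_{m\geq2}\big(2^{(1-m)/2}-1\big)v_m(g).$$
All the coefficients displayed here have modulus greater than $\frac14$. Consequently $\mathbb{E}\|\tilde v(g)-v_1(g)\|^2\leq(72\beta)^2d$. The mapping $\tilde v-v_1$ is positively homogeneous, $\|g\|$ is independent of $g/\|g\|$, and $\mathbb{E}\|g\|^2=d$. Hence, for the uniform probability on the sphere,
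\begin{equation}\label{e mean}
\int_{S(E)}\|\tilde v(s)-v_1(s)\|^2\,ds\leq(72\beta)^2.
\end{equation}

Using Haar probability measure, we define a real linear mapping $W_E:E\to H$ by
$$W_Ek=\int_{\mathcal{U}(E)}t_u\,v_1(uk)\,du.$$
For each fixed $k\in S(E)$, the vector $uk$ is uniformly distributed on $S(E)$. Therefore \eqref{e frozen} and \eqref{e mean} give $\|W_Ek-v'(k)\|\leq81\beta$.\smallskip

Finally, let $W_0k$ be the weak limit of $W_Ek$ along a cofinal ultrafilter on the directed set of finite dimensional subspaces. Then $W_0$ is real linear and $\|W_0k-v'(k)\|\leq81\beta\|k\|$ on $K$. By $(b)$, the complex linear operator $Wk=\frac12(W_0k-iW_0(ik))$ has the required property.
\end{proof}

We are now in a position to transport irreducible representations. This is the key step of the paper.

\begin{theorem}\label{t irreducible} For each $\delta>0$ there exists $\varepsilon>0$ with the following property. Let $f:S(A)\to S(B)$ be an $\varepsilon$-isometry between the unit spheres of two C$^*$-algebras, and let $\sigma:B\to B(H)$ be an irreducible representation. Then there exist an irreducible representation $\pi_\sigma:A\to B(H)$, a standard involution $\kappa$ and a unitary $w\in B(H)$ such that
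$$\|\sigma(F(x))-w\,\kappa(\pi_\sigma(x))\|\leq\delta\|x\|\qquad(x\in A).$$
\end{theorem}

\begin{proof} Let $\eta>0$ be small, and put $\beta=\eta^{1/16}$. Let $\varepsilon\leq\eta$, $\kappa$ and $\theta=\kappa\sigma F$ be given by Proposition \ref{p ultra}. We shall obtain the conclusion with $O(\beta)$ in place of $\delta$, which is enough. Throughout the proof, $r\approx s$ means that $r-s=O(\beta)$.\smallskip

The mapping $\kappa\sigma$ is an irreducible representation of one of the four C$^*$-algebras obtained from $B$ by keeping or reversing the product, and keeping or conjugating the complex structure. These algebras have the same underlying real normed space, so Proposition \ref{p pure} applies to $f$ with any of them as target. Fix a unit vector $\xi\in H$, and let $\pi,K,\zeta,\zeta'$ be given by that proposition for the pure state $\langle\kappa\sigma(\cdot)\xi,\xi\rangle$. Using its conclusion for $x$ and $ix$, we get
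\begin{equation}\label{e coefficient}
\langle\theta(x)\xi,\xi\rangle=\langle\pi(x)\zeta,\zeta'\rangle+O(\beta^4)\qquad(x\in\mathcal{B}_A).
\end{equation}
Choose $c\in S(A)$ with $\pi(c)\zeta=\zeta'$ and $\pi(c)^*\zeta'=\zeta$. Since $\theta(c)$ is a contraction, \eqref{e coefficient} implies that $\theta(c)\xi=\xi+O(\beta^2)$ and $\theta(c)^*\xi=\xi+O(\beta^2)$. Thus, for $x\in\mathcal{B}_A$,
\begin{align*}
\|\theta(x)\xi\|^2&=\langle\theta(c)\theta(x)^*\theta(x)\xi,\xi\rangle+O(\beta^2)=\langle\theta(cx^*x)\xi,\xi\rangle+O(\beta^2)\\
&=\langle\pi(cx^*x)\zeta,\zeta'\rangle+O(\beta^2)=\|\pi(x)\zeta\|^2+O(\beta^2).
\end{align*}
The same computation with $xx^*c$ handles $\theta(x)^*\xi$, and we obtain
\begin{equation}\label{e norms}
\|\theta(x)\xi\|\approx\|\pi(x)\zeta\|,\qquad\|\theta(x)^*\xi\|\approx\|\pi(x)^*\zeta'\|\qquad(x\in\mathcal{B}_A).
\end{equation}

For each $k\in K$ we choose, by transitivity, elements $x_k,y_k\in A$ of norm $\|k\|$ with $\pi(x_k)\zeta=k=\pi(y_k)^*\zeta'$. We make the choice on $S(K)$ and extend it by positive homogeneity. Define
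$$v(k)=\theta(x_k)\xi,\qquad v'(k)=\theta(y_k)^*\xi.$$
These mappings are positively homogeneous, and $\|v(k)\|,\|v'(k)\|\leq\|k\|$. If $x\in\mathcal{B}_A$ and $k=\pi(x)\zeta$, then $\pi(x-x_k)\zeta=0$, so $\theta(x-x_k)\xi\approx0$ by \eqref{e norms} and homogeneity. Since $\theta(x)\approx\theta(x-x_k)+\theta(x_k)$, this proves the first of the relations
\begin{equation}\label{e v}
v(\pi(x)\zeta)\approx\theta(x)\xi,\qquad v'(\pi(x)^*\zeta')\approx\theta(x)^*\xi\qquad(x\in\mathcal{B}_A).
\end{equation}
The second one is proved in the same way. When $\|k\|+\|l\|=1$, we apply \eqref{e v} to $x_k+x_l$ and to $y_k+y_l$, and we find that $v(k+l)\approx v(k)+v(l)$ and $v'(k+l)\approx v'(k)+v'(l)$. When $\|k\|=1$, we apply it to $ix_k$ and to $-iy_k$, and we find that $v(ik)\approx iv(k)$ and $v'(ik)\approx iv'(k)$.\smallskip

Now let $x\in\mathcal{B}_A$ and $k\in\mathcal{B}_K$. We have $\pi(x)k=\pi(xy_k^*c)\zeta$ and $\pi(x)^*k=\pi(cx_k^*x)^*\zeta'$. Hence \eqref{e v} and Proposition \ref{p ultra}$(b)$ give
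\begin{equation}\label{e intertwine}
\begin{aligned}
v(\pi(x)k)&\approx\theta(x)\theta(y_k)^*\theta(c)\xi\approx\theta(x)v'(k),\\
v'(\pi(x)^*k)&\approx\theta(x)^*\theta(x_k)\theta(c)^*\xi\approx\theta(x)^*v(k).
\end{aligned}
\end{equation}
Given a unitary $u$ on a finite dimensional subspace $E\subseteq K$, take $a\in\mathcal{B}_A$ with $\pi(a)|_E=u$ and $\pi(a)^*|_E=u^*$. By \eqref{e intertwine},
$$\theta(a)^*v(uk)\approx v'(k),\qquad\theta(a^*)v'(uk)\approx v(k)\qquad(k\in S(E)).$$
We have shown that both pairs $(v,v')$ and $(v',v)$ satisfy the hypotheses of Proposition \ref{p linear}, with an absolute multiple of $\beta$. So there are complex linear operators $W,W':K\to H$ with $Wk\approx v(k)$ and $W'k\approx v'(k)$ for all $k\in\mathcal{B}_K$.\smallskip

By \eqref{e norms}, $\|Wk\|\approx\|k\|\approx\|W'k\|$ on $\mathcal{B}_K$. For small $\eta$, both operators are therefore bounded below. Given $h\in S(H)$, take $b\in S(B)$ with $\kappa\sigma(b)\xi=h$, and then $x\in S(A)$ with $\|f(x)-b\|\leq\varepsilon$. We get $h\approx\theta(x)\xi\approx W\pi(x)\zeta$. Thus, for small $\eta$, no unit vector is orthogonal to the range of $W$. The same holds for $W'$, as we see by taking $b$ with $\kappa\sigma(b)^*\xi=h$. Hence $W$ and $W'$ are invertible, and the unitaries $U,U':K\to H$ in their polar decompositions satisfy $U\approx W$ and $U'\approx W'$. By \eqref{e intertwine},
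$$\theta(x)U'k\approx\theta(x)v'(k)\approx v(\pi(x)k)\approx U\pi(x)k\qquad(x\in\mathcal{B}_A,\ k\in\mathcal{B}_K).$$
In other words $\theta(x)\approx U\pi(x)U'^*$, that is, $\sigma(F(x))\approx\kappa(U\pi(x)U'^*)$. We finish by setting $w=\kappa(UU'^*)$, and taking $\pi_\sigma=U'\pi(\cdot)U'^*$ if $\kappa$ is multiplicative, and $\pi_\sigma=U\pi(\cdot)U^*$ if it is anti-multiplicative.
\end{proof}

\section{A linearization through close operator algebras}

The \emph{Kadison--Kastler distance} $d(C_1,C_2)$ between two C$^*$-subalgebras of $B(H)$ is the Hausdorff distance between their closed unit balls \cite{KK}. We collect the perturbation theorems that we need.

\begin{theorem}\label{t KK} The following statements hold:
\begin{enumerate}[$(a)$]
\item {\rm\cite[Theorem 1.1]{OAIK}} For each $\delta>0$ there exists $\gamma>0$ such that, whenever $M,N\subseteq B(H)$ are von Neumann algebras containing $1_H$ and $d(M,N)<\gamma$, there is a unitary $s\in B(H)$ with $sMs^*=N$ and $\|s-1\|<\delta$. For injective $M$ this is due to Christensen {\rm\cite[Corollary 4.4]{Chr}};
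\item {\rm\cite[Theorem 4.3]{CSSWW}} There is an absolute constant $\gamma_0>0$ such that two C$^*$-algebras $C_1,C_2\subseteq B(H)$ with $d(C_1,C_2)<\gamma_0$ are $^*$-isomorphic, provided that $C_1$ is separable and nuclear. $\hfill\Box$
\end{enumerate}
\end{theorem}

If $d(C_1,C_2)<r$, we can send each $x\in S(C_1)$ to a point of $S(C_2)$ within distance $2r$, and this defines a $4r$-isometry. Our next result says that, up to linear isometries, there are no other examples.

\begin{theorem}\label{t spatial} For each $\delta>0$ there exists $\varepsilon>0$ with the following property. Let $f:S(A)\to S(B)$ be an $\varepsilon$-isometry between the unit spheres of two C$^*$-algebras. Then there exist a faithful representation $\sigma:B\to B(H)$, a non-degenerate C$^*$-algebra $A_1\subseteq B(H)$, a surjective real linear isometry $\rho:A\to A_1$ preserving adjoints and squares, and a unitary $w\in B(H)$ such that
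$$d(A_1,\sigma(B))\leq\delta\qquad\hbox{and}\qquad\|\sigma(f(x))-w\rho(x)\|\leq\delta\quad(x\in S(A)).$$
In particular, $A_1$ is Jordan $^*$-isomorphic to $A$.
\end{theorem}

\begin{proof} Put $\tau=\min\{\delta/4,1/20\}$, and let $\varepsilon\leq\tau$ be given by Theorem \ref{t irreducible} for $\tau$. Let $\sigma_m:B\to B(H_m)$ run through representatives of the equivalence classes of irreducible representations of $B$, and let $\pi_m,\kappa_m,w_m$ be given by that theorem. On $H=\bigoplus_mH_m$ we define
$$\sigma=\bigoplus_m\sigma_m,\qquad\rho=\bigoplus_m\kappa_m\pi_m,\qquad w=\bigoplus_mw_m.$$
Then $\sigma$ is faithful and $\|\sigma(F(x))-w\rho(x)\|\leq\tau\|x\|$. Hence $\sup_m\|\pi_m(x)\|=\|\rho(x)\|\geq(1-\tau)\|x\|$. The representation $\bigoplus_m\pi_m$ is therefore faithful, and $\rho$ is an isometry. It clearly preserves adjoints and squares. So $A_1=\rho(A)$ is a closed self-adjoint real subspace of $B(H)$, acting non-degenerately. We have to prove that it is a complex algebra.\smallskip

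Each point of $w\rho(\mathcal{B}_A)$ lies within $\tau$ of $\sigma(\mathcal{B}_B)$, and each point of the latter set lies within $2\tau$ of the former. The set $\sigma(\mathcal{B}_B)$ is stable under multiplication by $i$ and under the product $ab^*c$. It follows that $\dist(i\rho(x),A_1)\leq3\tau$ and $\dist(\rho(x)\rho(e)^*\rho(y),A_1)\leq5\tau$ for $x,e,y\in\mathcal{B}_A$. As $e$ runs through an approximate unit of $A$, we have $\|\rho(x)\rho(e)-\rho(x)\|\leq\max\{\|xe-x\|,\|ex-x\|\}\to0$. Thus
\begin{equation}\label{e almost algebra}
\dist(i\rho(x),A_1)\leq3\tau,\qquad\dist(\rho(x)\rho(y),A_1)\leq5\tau\qquad(x,y\in\mathcal{B}_A).
\end{equation}

Given a set $\Lambda$ of indices, let $q$ be the projection onto $\bigoplus_{m\in\Lambda}H_m$, and put $I=\bigcap_{m\in\Lambda}\ker\pi_m$ and $I'=\bigcap_{m\notin\Lambda}\ker\pi_m$ (an empty intersection is $A$). Then $I+I'$ is a closed ideal, $\|q\rho(x)\|=\dist(x,I)$ and $\|(1-q)\rho(x)\|=\dist(x,I')$. We claim that
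\begin{equation}\label{e ideals}
\dist(x,I+I')\leq2\dist(q\rho(x),A_1)\quad(x\in A),\qquad q\rho(I+I')\subseteq A_1.
\end{equation}
Indeed, if $\|q\rho(x)-\rho(y)\|\leq r$, then $\dist(x-y,I)\leq r$ and $\dist(y,I')\leq r$. And if $x\in I$ and $x'\in I'$, then $q\rho(x+x')=\rho(x')$.\smallskip

First let $\Lambda$ be the set of indices for which $\kappa_m$ is conjugate linear. Then $i\rho(x)=\rho(ix)-2q\rho(ix)$. By \eqref{e almost algebra} and \eqref{e ideals}, every contraction in $A$ lies within $3\tau<1$ of $I+I'$. Hence $I+I'=A$, and \eqref{e ideals} shows that $iA_1\subseteq A_1$.\smallskip

Next let $\Lambda$ be the set of indices for which $\kappa_m$ is anti-multiplicative. Then
$$\rho(x)\rho(y)=\rho(xy)-q\rho(xy-yx).$$
By \eqref{e almost algebra} and \eqref{e ideals}, all commutators of contractions in $A/(I+I')$ have norm at most $10\tau<1$. A non-commutative C$^*$-algebra has an irreducible representation of dimension at least two, so by transitivity it contains two contractions whose commutator has norm at least one. Therefore $A/(I+I')$ is commutative. Now \eqref{e ideals} gives $q\rho(xy-yx)\in A_1$, and so $\rho(x)\rho(y)\in A_1$.\smallskip

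We have proved that $A_1$ is a C$^*$-algebra. Every contraction in a C$^*$-algebra is of the form $a^*b$ for two contractions $a,b$ in that algebra, and $a^*b=(wa)^*(wb)$. Hence $d(A_1,\sigma(B))\leq4\tau\leq\delta$. Finally, $\rho$ restricts to a Jordan isomorphism between the self-adjoint parts of $A$ and $A_1$, whose complexification is a Jordan $^*$-isomorphism.
\end{proof}

When $A$ is a von Neumann algebra, the representation obtained above is usually not normal, so $A_1$ need not be weakly closed and Theorem \ref{t KK}$(a)$ does not apply directly. We remove this obstacle by passing to biduals and comparing central projections. Such comparisons have been part of perturbation theory since \cite{KK}.

\begin{proposition}\label{p normal} Let $C_1,C_2\subseteq B(H)$ be C$^*$-algebras containing $1_H$, with $d(C_1,C_2)<\gamma\leq\frac1{100}$. Suppose that $C_1$ is $^*$-isomorphic to a von Neumann algebra. Then there are faithful unital representations $\alpha_1,\alpha_2$ of $C_1,C_2$ on a common Hilbert space, whose ranges are von Neumann algebras, such that
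$$\|\alpha_1(x)-\alpha_2(y)\|\leq\|x-y\|+24\gamma\qquad(x\in\mathcal{B}_{C_1},\ y\in\mathcal{B}_{C_2}).$$
In particular, $d(\alpha_1(C_1),\alpha_2(C_2))\leq25\gamma$.
\end{proposition}

\begin{proof} We represent $B(H)^{**}$ as a von Neumann algebra on a Hilbert space $L$. The weak$^*$ closures $P_1,P_2$ of $C_1,C_2$ in it are the biduals of these algebras. By Kaplansky's density theorem and weak$^*$ compactness, each contraction in one of them lies within $\gamma$ of a contraction in the other. The identity of $C_1$ extends to a normal $^*$-homomorphism from $P_1$ onto $C_1$. Its kernel is $P_1(1-z)$ for a central projection $z$, and $x\mapsto xz$ is a $^*$-isomorphism of $C_1$ onto $P_1z$.\smallskip

Choose a self-adjoint $h\in P_2$ with $\|h-z\|\leq\gamma$. Every unitary $u\in P_2$ lies within $\gamma$ of an element commuting with $z$. Hence $\|uzu^*-z\|\leq2\gamma$ and $\|uhu^*-z\|\leq3\gamma$. By Dixmier's approximation theorem \cite[Theorem 8.3.5]{KR}, the norm closed convex hull of the elements $uhu^*$ contains a central element $h_0$ of $P_2$. Since $\|h_0-z\|\leq3\gamma$, the spectrum of $h_0$ lies within $3\gamma$ of $\{0,1\}$. Thus $z'=\chi_{[1/2,\infty)}(h_0)$ is a central projection of $P_2$ with $\|z-z'\|\leq6\gamma$. By \cite[Lemma 6.2.1]{Mur} there is a unitary $s\in B(L)$ with $sz's^*=z$ and $\|s-1\|\leq\sqrt2\,\|z-z'\|\leq9\gamma$. On the space $zL$ we define
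$$\alpha_1(x)=xz,\qquad\alpha_2(y)=syz's^*.$$
The stated estimates follow at once, $\alpha_1$ is faithful, and its range is a von Neumann algebra.\smallskip

For $y\in S(C_2)$ take $x\in\mathcal{B}_{C_1}$ with $\|x-y\|<\gamma$. Then $\|\alpha_2(y)\|\geq\|x\|-25\gamma\geq1-26\gamma>0$, so $\alpha_2$ is faithful. Using Kaplansky's theorem and compactness again, every contraction in $\alpha_2(C_2)''$ lies within $25\gamma$ of a contraction in the weakly closed algebra $\alpha_1(C_1)$, and hence within $50\gamma<1$ of $\alpha_2(C_2)$. Riesz's lemma gives $\alpha_2(C_2)''=\alpha_2(C_2)$.
\end{proof}

All the ingredients for our main result are now available.

\begin{theorem}\label{t main} For each $\delta>0$ there exists $\varepsilon>0$ with the following property. Let $M$ be a von Neumann algebra, let $B$ be a C$^*$-algebra, and let $f:S(M)\to S(B)$ be an $\varepsilon$-isometry. Then $B$ is $^*$-isomorphic to a von Neumann algebra, and there exists a surjective real linear isometry $T:M\to B$ such that
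$$\|f(x)-T(x)\|\leq\delta\qquad(x\in S(M)).$$
Moreover, $T(x)=u\big(pJ(x)+(1-p)J(x)^*\big)$ for a unitary $u\in B$, a central projection $p\in B$ and a Jordan $^*$-isomorphism $J:M\to B$.
\end{theorem}

\begin{proof} Let $\gamma$ be given by Theorem \ref{t KK}$(a)$ for $\delta/4$. Choose $0<\tau\leq\frac1{200}$ with $50\tau<\gamma$ and $51\tau\leq\delta/2$. Let $\varepsilon$, and then $\sigma,A_1,\rho,w$, be given by Theorem \ref{t spatial} for $\tau$. Since $A_1$ is Jordan $^*$-isomorphic to $M$, it is $^*$-isomorphic to $Mz\oplus(M(1-z))^{op}$ for some central projection $z\in M$. It is thus $^*$-isomorphic to a von Neumann algebra, which is injective if $M$ is. Its unit is $\rho(1)$, and $\rho(1)=1_H$ by non-degeneracy.\smallskip

We have $\|\sigma(f(1))-w\|\leq\tau$, so $\sigma(f(1))$ is invertible in $B(H)$. It follows that $\sigma(B)$ contains $1_H$, that $f(1)$ is invertible in $B$, and that the spectrum of $|f(1)|$ is contained in $[1-\tau,1]$. The unitary $u_0=f(1)|f(1)|^{-1}\in B$ therefore satisfies $\|\sigma(u_0)-w\|\leq2\tau$, and hence
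$$\|\sigma(u_0^*f(x))-\rho(x)\|\leq3\tau\qquad(x\in S(M)).$$

We apply Proposition \ref{p normal} to $A_1$ and $\sigma(B)$, whose distance is smaller than $2\tau$. The von Neumann algebras $M_1=\alpha_1(A_1)$ and $N=\alpha_2\sigma(B)$ satisfy $d(M_1,N)\leq50\tau<\gamma$, and
$$\|\alpha_2\sigma(u_0^*f(x))-\alpha_1\rho(x)\|\leq51\tau\qquad(x\in S(M)).$$
In particular, $B$ is $^*$-isomorphic to the von Neumann algebra $N$. Theorem \ref{t KK}$(a)$ provides a unitary $s$ with $sM_1s^*=N$ and $\|s-1\|<\delta/4$. The formula
$$T(x)=u_0\,(\alpha_2\sigma)^{-1}\big(s\,\alpha_1\rho(x)\,s^*\big)\qquad(x\in M)$$
defines a surjective real linear isometry from $M$ onto $B$. For $x\in S(M)$ we get $\|f(x)-T(x)\|\leq51\tau+\delta/2\leq\delta$. The last assertion is \eqref{e form}.
\end{proof}

\begin{corollary}\label{c gap} There is an absolute constant $\varepsilon_0>0$ with the following property. Let $A$ be a von Neumann algebra or a separable nuclear C$^*$-algebra, and let $B$ be any C$^*$-algebra. Then the following statements are equivalent:
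\begin{enumerate}[$(a)$]
\item The Gromov--Hausdorff distance between $S(A)$ and $S(B)$ is smaller than $\varepsilon_0$;
\item There is a bounded real linear bijection $L:A\to B$ with $\|L\|\,\|L^{-1}\|<1+\varepsilon_0$;
\item $A$ and $B$ are Jordan $^*$-isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof} Jordan $^*$-isomorphisms are isometric, so $(c)$ implies $(a)$ and $(b)$. Each of $(a)$ and $(b)$ provides a $4\varepsilon_0$-isometry from $S(A)$ to $S(B)$; in case $(b)$ we take $x\mapsto Lx/\|Lx\|$. If $A$ is a von Neumann algebra, Theorem \ref{t main} gives $(c)$ for small $\varepsilon_0$.\smallskip

If $A$ is separable and nuclear, we use Theorem \ref{t spatial} with $\delta=\gamma_0/2$. The algebra $A_1$ is separable. Its bidual is Jordan $^*$-isomorphic to the injective algebra $A^{**}$, so it is injective, and $A_1$ is nuclear. By Theorem \ref{t KK}$(b)$, $B$ is $^*$-isomorphic to $A_1$, which is Jordan $^*$-isomorphic to $A$.
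\end{proof}

We close by showing that Theorem \ref{t main} extends neither to corners of von Neumann algebras nor to general C$^*$-algebras.

\begin{remark}\label{r Hilbert} The complex space $\ell^2$ is a corner of $B(\ell^2)$. The following spiral construction is in essence known (see \cite{Kal,Mat}). Let $r=2\pi/\log n$, where $n\geq2$, and define $f:S(\ell^2)\to S(\ell^2)$ by $f((x_m))=(x_m|x_m|^{ir})$, with zero coordinates left unchanged. The function $z\mapsto z|z|^{ir}$ and its inverse $z\mapsto z|z|^{-ir}$ are $(1+r)$-Lipschitz on $\mathbb{C}$, so $f$ is a bijective $2r$-isometry. It fixes each basis vector $e_m$, and it maps each of the vectors $x=n^{-1/2}\sum_{m=1}^n\pm e_m$ to $-x$. Suppose that $L$ is real linear and $\|L-f\|\leq D$ on the sphere. The average of $\|Lx-x\|^2$ over all choices of signs is $\frac1n\sum_{m=1}^n\|Le_m-e_m\|^2\leq D^2$. For some choice we thus have both $\|Lx-x\|\leq D$ and $\|Lx+x\|\leq D$. Hence $D\geq1$, although $r\to0$ as $n\to\infty$.
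\end{remark}

\begin{remark}\label{r Johnson} B.E. Johnson \cite{John} found arbitrarily close copies $A,B\subseteq B(H)$ of $C([0,1],K(\ell^2))$ for which no $^*$-isomorphism $\Theta:A\to B$ satisfies $\|\Theta(x)-x\|\leq\|x\|/70$ on $A$ (see also \cite[\S1]{CSSWW}). Apply the construction preceding Theorem \ref{t spatial} to these algebras. If Theorem \ref{t main} held for C$^*$-algebras, a sufficiently close pair would admit a surjective real linear isometry $T:A\to B$ with $\|T(x)-x\|\leq\tau\|x\|$, where $\tau=1/140$. For contractions $x,y,z$ we would have
$$\|T(ix)-iT(x)\|\leq2\tau,\qquad\|T(xy^*z)-T(x)T(y)^*T(z)\|\leq4\tau.$$
Every irreducible representation of $B$ has the compact operators on an infinite dimensional space as its range. These inequalities therefore force $\kappa$ to be the identity in Lemma \ref{l types}. So $T$ is complex linear and preserves the products $xy^*z$. Then $\Theta=T^{**}(1)^*\,T$ is a $^*$-homomorphism with $\Theta(x^*y)=T(x)^*T(y)$. It is an isomorphism of $A$ onto $B$ within $2\tau=1/70$ of the inclusion, which is a contradiction.
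\end{remark}

\end{document}
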